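\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\can}{\mathbf{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\Iuf}{I_{\mathrm{uf}}}
\newcommand{\Ifr}{I_{\mathrm{f}}}
\newcommand{\alg}{\mathrm{A}}
\newcommand{\seq}{\overleftarrow{\mu}}
\newcommand{\coTrop}{\phi^{\mathrm{op}}}
\DeclareMathOperator{\codeg}{codeg}

\title{A Short Proof of the Analog of Leclerc's Conjecture\\ for Quantum Cluster Monomials}
\author{Claude}
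\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Qin proved that the product of a quantum cluster monomial with an element of a common triangular basis has the shape predicted by Leclerc's conjecture. We give a short proof which uses only finite expansions in the basis and degrees in two seeds. The results on codegrees that underlie the original proof are then obtained as consequences.

\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 13F60.
\end{abstract}

\section{Introduction}

\subsection{Background}

\textbf{Leclerc's conjecture.}
Call an element of the dual canonical basis real if its square is a basis element up to a power of $q$. Leclerc \cite[Conjecture~1]{Leclerc} predicted the shape of the product of a real element with another basis element. Unless it is a single term, its expansion should contain two terms $q^{s}b''$ and $q^{h}b'$ such that all other powers of $q$ lie strictly between $q^h$ and $q^s$. Kang, Kashiwara, Kim and Oh \cite{KKKO} proved this in symmetric type, where the two terms come from the socle and the head of a module over a quiver Hecke algebra.

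\medskip\noindent
\textbf{Common triangular bases.}
These bases were introduced by Qin \cite{Qin17} as counterparts of dual canonical bases for injective-reachable quantum cluster algebras. Up to rescaling and localization, they include the dual canonical bases of quantum unipotent subgroups \cite{QinDual} and the classes of simple modules in certain categories over quantum affine algebras \cite{Qin17}. A recent preprint of Fei and Liu \cite{FeiLiu} constructs one for every injective-reachable quantum upper cluster algebra. Qin \cite{Qin20} stated Leclerc's conjecture for common triangular bases and proved it when the real element is a cluster monomial.

\medskip\noindent
\textbf{The earlier proof.}
The argument of \cite{Qin20} locates both extreme terms in one seed $t$, the first by its degree and the second by its codegree. It therefore begins by showing that the basis is triangular for codegrees \cite[Proposition~4.7]{Qin20}. This step imports two results. One is a theorem of \cite{Qin24}, which says that passing from $t$ to the shifted seed $t[-1]$ reverses the dominance order and turns codegrees into degrees. The other is the substitution lemma \cite[Lemma~6.2.4]{Qin17}, applied to possibly infinite expansions in an auxiliary family in a completed quantum torus. Degrees and codegrees are also the means by which Fei and Liu bound coefficients in products with their boundary monomials.

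\subsection{Main results}

We give a self-contained proof of the main theorem of \cite{Qin20}.

\begin{Thm}[{\cite[Theorems~1.3 and~5.2]{Qin20}}]\label{thm:intro}
Let $\can$ be the common triangular basis of a subalgebra of a quantum upper cluster algebra. Let $R$ be a localized quantum cluster monomial and let $V\in\can$. Then either $R*V\in v^{\Z}\can$, or
\begin{equation}\label{eq:main}
R*V=v^{s}S+\sum_j b_jL^{(j)}+v^{h}H,\qquad b_j\in v^{h+1}\Z[v]\cap v^{s-1}\Z[v^{-1}],
\end{equation}
for integers $s>h$ and finitely many distinct elements $S,L^{(j)},H\in\can$.
\end{Thm}

The conclusion combines a statement on the highest power of $v$ with a statement on the lowest, and neither mentions a seed. So each can be proved in its own seed, and the two dominance orders never have to be compared. If $R$ belongs to $t$, we find the highest term of $R*V$ in $t$ and the highest term of $V*R$ in $t[-1]$. The bar involution turns the latter into the lowest term of $R*V$. The only step that requires an idea is an induction on a single coefficient (Lemma~\ref{lem:right}).

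This proof needs no codegrees, no completions and no change of expansion from one torus to another. In fact the theorem implies the results of \cite{Qin20} on codegrees (Corollary~\ref{cor:codeg}).

The use of $t[-1]$ together with the bar involution is taken from \cite{Qin20}. Lemmas~\ref{lem:left} and~\ref{lem:right} are forms of Qin's substitution lemma, and the test elements in the proof of Lemma~\ref{lem:right} are of the kind introduced in \cite{Qin17}. Our contribution is to prove these lemmas directly with finite sums, and to observe that nothing more is needed. We do not address the conjecture for arbitrary real elements.

\subsection{Contents}

Sections~\ref{sec:basics} and~\ref{sec:dominance} fix the definitions. Section~\ref{sec:products} proves the two lemmas on products. In Section~\ref{sec:main} we deduce Theorem~\ref{thm:intro} and then its consequences for codegrees.

\section{Basics of cluster algebras}\label{sec:basics}

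We follow \cite{BZ} with the conventions of \cite{Qin20}. Put $\kk=\Z[v^{\pm1}]$ and $\mm=v^{-1}\Z[v^{-1}]$. The finite set of vertices $I=\Iuf\sqcup\Ifr$ is divided into unfrozen and frozen vertices. Let $f_i$ be the unit vectors of $M=\Z^I$, and put
\[
M^+=\N^{\Iuf}\oplus\Z^{\Ifr}\subset M .
\]

A quantum seed $t$ has an integer $I\times\Iuf$ matrix $\tB=(b_{ik})$ and an integral skew-symmetric form $\lambda=\lambda_t$ on $M$. They are compatible: for some positive integers $d_k$,
\begin{equation}\label{eq:compatible}
\lambda(m,\tB n)=-\sum_{k\in\Iuf}d_km_kn_k\qquad(m\in M,\ n\in\Z^{\Iuf}).
\end{equation}
In particular $\tB$ is injective. The quantum torus $\LP(t)$ has the $\kk$-basis $X^m=X(t)^m$, $m\in M$, and the product
\[
X^m*X^{m'}=v^{\lambda(m,m')}X^{m+m'} .
\]
The cluster variables of $t$ are the $X_i=X^{f_i}$. The element $X^m$ is a \emph{cluster monomial} if $m\in\N^I$, and a \emph{localized cluster monomial} if $m\in M^+$.

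All seeds are taken from one mutation class, and their tori are identified with subrings of one skew field. The frozen variables are the same in every seed. The quantum upper cluster algebra is $\mathcal U_q=\bigcap_t\LP(t)$. The bar involution is the ring anti-automorphism of $\LP(t)$ given by $\overline{v^aX^m}=v^{-a}X^m$. On $\mathcal U_q$ it does not depend on $t$ \cite[Section~6]{BZ}.

\section{Dominance orders and triangular bases}\label{sec:dominance}

\subsection{Dominance orders and pointedness}

Fix a seed $t$. Write $g'\preceq g$ if $g'=g+\tB n$ for some $n\in\N^{\Iuf}$. This is a partial order on $M$, and \eqref{eq:compatible} gives
\begin{equation}\label{eq:sign}
\lambda(m,g'-g)\le 0\qquad\text{if } m\in M^+ \text{ and } g'\preceq g .
\end{equation}
An element $Z\in X^g+\sum_{g'\prec g}\kk X^{g'}$ is \emph{pointed} of degree $\deg^tZ=g$. Here and below all sums are finite. If $Z$ and $Z'$ are pointed of degrees $g$ and $g'$, then the normalized product
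\[
[Z*Z']:=v^{-\lambda(g,g')}Z*Z'
\]
is pointed of degree $g+g'$.

\subsection{Injective-reachability}

A seed $t$ is a \emph{shift} of a seed $u$ if, for some permutation $\sigma$ of $\Iuf$, we have $b_{\sigma i,\sigma k}(t)=b_{ik}(u)$ and
\begin{equation}\label{eq:shift}
\deg^uX_{\sigma k}(t)\in-f_k+\Z^{\Ifr}\qquad(i,k\in\Iuf).
\end{equation}
We then write $t=u[1]$ and $u=t[-1]$. Common triangular bases are defined for injective-reachable mutation classes, in which every seed $t$ has a shift $t[1]$.

In such a class $t[-1]$ also exists \cite[Section~5.2]{Qin17}. Indeed, suppose that $t[1]$ is reached from $t$ by a mutation sequence $\seq$, with permutation $\sigma$, and take $u=(\sigma^{-1}\seq)^{-1}t$. The unfrozen exchange matrix of $u$ and the sequence from $u$ to $t$ are those of $t$ and $\seq$, relabeled by $\sigma^{-1}$. These data determine the unfrozen components of the degrees of cluster variables \cite{FZ4,Tran}, so $t=u[1]$.

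\subsection{Triangular bases}

Let $\alg$ be a $\kk$-subalgebra of $\mathcal U_q$.

\begin{Def}[\cite{Qin17,Qin20}]\label{def:triangular}
A $\kk$-basis $\can$ of $\alg$ is \emph{triangular with respect to $t$} if the following hold.
\begin{enumerate}\itemsep=0pt
\item[(1)] It contains the cluster monomials of $t$ and of $t[1]$.
\item[(2)] Its elements are bar-invariant.
\item[(3)] It has the form $\{\can_g\mid g\in M\}$, where $\can_g$ is pointed of degree $g$.
\item[(4)] For all $i\in I$ and $g\in M$ we have $[X_i*\can_g]\in\cT_{g+f_i}$, where
\[
\cT_g:=\can_g+\sum_{g'\prec g}\mm\,\can_{g'} .
\]
\end{enumerate}
It is the \emph{common triangular basis} if it is triangular with respect to every seed and the degrees of its elements change by tropical mutation.
\end{Def}

The condition on tropical mutation will not be used. Since $0$ is the only bar-invariant element of $\mm$, the only bar-invariant element of $\cT_g$ is $\can_g$. We also need the following standard observation, cf.\ \cite[Lemma~3.1.10]{Qin17}.

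\begin{Lem}\label{lem:expansion}
Let $\can$ be triangular with respect to $t$. If $Z\in\alg$ is pointed of degree $g$, then $Z\in\can_g+\sum_{g'\prec g}\kk\,\can_{g'}$.
\end{Lem}

\begin{proof}
Write $Z=\sum c_p\can_p$. If $p$ is maximal among the indices with $c_p\ne0$, then $X^p$ has coefficient $c_p$ in $Z$, so $p\preceq g$. Hence all these indices are $\preceq g$, and the coefficient of $X^g$ shows that $c_g=1$.
\end{proof}

\section{Products with cluster monomials}\label{sec:products}

\subsection{Multiplication on the left}

\begin{Lem}\label{lem:left}
Let $\can$ be triangular with respect to $t$, and let $m\in M^+$. Then $[X^m*Z]\in\cT_{g+m}$ for all $g\in M$ and $Z\in\cT_g$. Moreover, $X^m=\can_m$.
\end{Lem}

\begin{proof}
The set of $m$ for which the first claim holds is closed under addition. So we may assume that $m=f_i$, or that $m=-f_j$ with $j$ frozen.

Suppose first that $Z=\can_g$. For $m=f_i$ the claim is condition~(4). If $j$ is frozen, then $\lambda(f_j,\cdot)$ is constant on the exponents of a pointed element by \eqref{eq:compatible}. Hence $[X_j*\can_{g-f_j}]\in\cT_g$ is bar-invariant and equals $\can_g$. This gives $[X^{-f_j}*\can_g]=\can_{g-f_j}$.

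For a general $Z=\can_g+\sum_{g'\prec g}c_{g'}\can_{g'}$ with $c_{g'}\in\mm$, we have
\[
[X^m*Z]=[X^m*\can_g]+\sum_{g'\prec g}c_{g'}v^{\lambda(m,g'-g)}[X^m*\can_{g'}] .
\]
The scalars in the sum lie in $\mm$ by \eqref{eq:sign}, which proves the first claim. Taking $Z=1=\can_0$ shows that the bar-invariant element $X^m$ lies in $\cT_m$, so it equals $\can_m$.
\end{proof}

\subsection{Multiplication on the right}

Now let $\can$ be triangular with respect to both $t$ and $u=t[-1]$. In this subsection, the symbols $X$, $\tB$, $\lambda$, $\prec$, $[\ ]$, $\can_g$ and $\cT_g$ refer to $u$.

Define the linear map $\psi\colon M\to M$ by $\psi(f_i)=\deg^uX_i(t)$. It fixes the frozen unit vectors, so by \eqref{eq:shift} it is an automorphism with $\psi(M^+)=-M^+$. For $m\in M^+$, the element $X(t)^m$ lies in $\can$ by Lemma~\ref{lem:left}, and its degree in $u$ is $\psi(m)$ because degrees add. Thus the localized cluster monomials of $t$ are exactly the $\can_a$ with $a\in-M^+$, and
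\begin{equation}\label{eq:negative}
[\can_a*\can_b]=\can_{a+b}\qquad(a,b\in-M^+).
\end{equation}

\begin{Lem}\label{lem:right}
For all $b\in-M^+$ and $g\in M$, we have $[\can_g*\can_b]\in\cT_{g+b}$.
\end{Lem}

\begin{proof}
Write $g=m+a$ with $m\in M^+$ and $a\in-M^+$, and consider the test element $Z=[X^m*\can_a]$. By \eqref{eq:negative} and two applications of Lemma~\ref{lem:left},
\[
Z=\can_g+\sum_{g'\prec g}c_{g'}\can_{g'}\quad\text{with } c_{g'}\in\mm,
\qquad
[Z*\can_b]=[X^m*\can_{a+b}]\in\cT_{g+b}.
\]
Multiplying the first equation by $\can_b$ on the right gives
\begin{equation}\label{eq:recursion}
[\can_g*\can_b]=[Z*\can_b]-\sum_{g'\prec g}c_{g'}v^{\lambda(g'-g,\,b)}[\can_{g'}*\can_b].
\end{equation}
The scalars in this sum lie in $\mm$, since $\lambda(g'-g,b)=\lambda(-b,g'-g)\le0$ by \eqref{eq:sign}.

Fix $p\in M$ and, for every $g$, let $\gamma_g$ be the coefficient of $\can_{p+b}$ in $[\can_g*\can_b]$. By Lemma~\ref{lem:expansion}, $\gamma_p=1$, and $\gamma_g=0$ unless $p\preceq g$. It remains to show that $\gamma_g\in\mm$ when $p=g+\tB n$ with $0\ne n\in\N^{\Iuf}$. We use induction on $\sum_kn_k$. The coefficient of $\can_{p+b}$ in \eqref{eq:recursion} gives
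\[
\gamma_g\in\mm+\sum_{p\preceq g'\prec g}\mm\,\gamma_{g'} .
\]
Each $\gamma_{g'}$ on the right is $1$ if $g'=p$, and lies in $\mm$ by induction otherwise. Hence $\gamma_g\in\mm$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{The analog of Leclerc's conjecture}

Every localized cluster monomial belongs to some seed $t$, and a common triangular basis is triangular with respect to $t$ and $t[-1]$. So Theorem~\ref{thm:intro} is contained in the following statement.

\begin{Thm}\label{thm:main}
Let $\can$ be triangular with respect to $t$ and $u=t[-1]$. Let $R$ be a localized cluster monomial of $t$ and let $V\in\can$. Define $S,H\in\can$ and $s,h\in\Z$ by
\begin{alignat*}{2}
\deg^tS&=\deg^tR+\deg^tV,\qquad & s&=\lambda_t(\deg^tR,\deg^tV),\\
\deg^uH&=\deg^uR+\deg^uV,\qquad & h&=\lambda_u(\deg^uR,\deg^uV).
\end{alignat*}
If $S=H$, then $R*V=v^sS$. If $S\neq H$, then $s>h$ and $R*V$ has the form \eqref{eq:main}.
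\end{Thm}

\begin{proof}
Let $C$ run over $\can$. Lemma~\ref{lem:left} in the seed $t$ gives
\begin{equation}\label{eq:top}
R*V\in v^sS+\sum_{C\ne S}v^{s-1}\Z[v^{-1}]\,C .
\end{equation}
Lemma~\ref{lem:right} in the seed $u$ gives $V*R\in v^{-h}\big(H+\sum_{C\ne H}\mm\,C\big)$. Applying the bar involution, we get
\begin{equation}\label{eq:bottom}
R*V\in v^hH+\sum_{C\ne H}v^{h+1}\Z[v]\,C .
\end{equation}
So the coefficient of each $C\ne S,H$ lies in $v^{h+1}\Z[v]\cap v^{s-1}\Z[v^{-1}]$. If $S=H$, then $s=h$ and this intersection is zero. If $S\ne H$, then the coefficient $v^h$ of $H$ lies in $v^{s-1}\Z[v^{-1}]$ by \eqref{eq:top}, so $h<s$.
\end{proof}

\begin{Eg}[type $A_2$]
As in \cite[Example~3.8]{Qin20}, let $\tB$ and the matrix of $\lambda_t$ both be $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, so that $\can$ consists of the cluster monomials. Take $R=X_1^2$, and let $V$ be the square of the cluster variable $X^{-f_1}+X^{-f_1+f_2}$. Then
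\[
R*V=1+(v^{-1}+v^{-3})X_2+v^{-4}X_2^2 .
\]
In $t$, the degrees of $R$ and $V$ are $2f_1$ and $-2f_1$, which gives $S=1$ and $s=0$. Label $u$ so that $\psi=-\mathrm{id}$ and $\lambda_u=\lambda_t$. The degrees in $u$ are $-2f_1$ and $2f_1-2f_2$, which gives $H=X_2^2$ and $h=-4$.
\end{Eg}

\begin{Rem}
The applications to quantum affine algebras and to dual canonical bases \cite[Theorems~5.4 and~5.6]{Qin20} are deduced there from Theorem~\ref{thm:intro} and the identifications of bases in \cite{Qin17,QinDual}. Those deductions apply unchanged.
\end{Rem}

\subsection{Consequences for codegrees}

The proof of Theorem~\ref{thm:intro} is complete, and we now use it to recover the remaining main result of \cite{Qin20}. An element of $X^\eta+\sum_{p\succ\eta}\kk X^p\subset\LP(t)$ is \emph{copointed} of codegree $\codeg^t=\eta$. Codegrees add in products, as degrees do. For $k\in\Iuf$, the codegree tropical transformation from $t$ to $\mu_kt$ is the bijection $\coTrop$ of $M$ given by
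\[
(\coTrop p)_k=-p_k,\qquad
(\coTrop p)_i=p_i+[-b_{ik}]_+[p_k]_+-[b_{ik}]_+[-p_k]_+\quad(i\ne k),
\]
where $[x]_+=\max(x,0)$.

\begin{Cor}\label{cor:codeg}
Let $\can$ be the common triangular basis, $t$ a seed, $u=t[-1]$, and $V\in\can$.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] $V$ is copointed in $t$ of codegree $\eta=\psi^{-1}(\deg^uV)$. In particular, $\codeg^t\colon\can\to M$ is a bijection.
\item[$(2)$] For $R=X(t)^m$ with $m\in M^+$, we have $\codeg^tH=m+\eta$ and $h=\lambda_t(m,\eta)$. The product $v^hV*R$ is the sum of $H$ and an $\mm$-linear combination of basis elements of codegrees $\succ m+\eta$.
\item[$(3)$] For $t'=\mu_kt$, we have $\codeg^{t'}V=\coTrop\eta$.
\end{enumerate}
\end{Cor}

In the language of \cite[Theorem~4.10]{Qin20}, parts (1) and (2) say that $\can$ is double triangular, and part (3) that it is compatibly copointed. Part (1) is a special case of the theorem of \cite{Qin24} mentioned in the introduction.

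\begin{proof}
We work in $t$.

(1) Write $V=\sum c_pX^p$, where the $c_p$ are nonzero and bar-invariant. Take any $m$ whose entries are so large that all $m+p$ lie in $M^+$. By Lemma~\ref{lem:left},
\[
X^m*V=\sum c_pv^{\lambda(m,p)}X^{m+p}
\]
is the expansion in $\can$. Since $\deg^uH=\psi(m+\eta)$, we have $H=X^{m+\eta}$. Now \eqref{eq:bottom} and bar-invariance give $c_\eta=1$, $h=\lambda(m,\eta)$, and $\lambda(m,p)>\lambda(m,\eta)$ for the other exponents $p$. As $V$ is pointed, $\eta=p+\tB n$ for some $n\in\Z^{\Iuf}$, and the inequality reads $\sum d_km_kn_k>0$. Letting one $m_k$ at a time tend to infinity yields $n\in\N^{\Iuf}$, that is, $p\succ\eta$.

(2) By (1), $\codeg^tH=\psi^{-1}(\psi(m)+\deg^uV)=m+\eta$. The element $v^{\lambda(m,\eta)}V*R$ is copointed of this codegree. The proof of Lemma~\ref{lem:expansion}, with the order reversed, shows that it is $H$ plus a combination of basis elements of larger codegrees. Compare this with the bar image of \eqref{eq:bottom}.

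(3) The exchange relation gives
\[
\codeg^tX_k(t')=-f_k+\sum_i[b_{ik}]_+f_i,\qquad
\codeg^{t'}X_k(t)=-f_k+\sum_i[-b_{ik}]_+f_i .
\]
By additivity, (3) holds for the localized cluster monomials of $t$ and of $t'$. For general $V$, choose $m$ with $m_k=0$ and all other entries large. Then $R=X(t)^m=X(t')^m$ belongs to both seeds. The element $H$ is the same for both, since it carries the lowest power of $v$ in $R*V$.

One of $\eta+m$ and $\coTrop(\eta+m)=\coTrop\eta+m$ lies in $M^+$. So $\eta+m$ is the codegree in $t$ of a localized cluster monomial of $t$ or of $t'$, and this monomial is $H$ by (1) and (2). Applying (2) in $t'$, we obtain
\[
\codeg^{t'}V+m=\codeg^{t'}H=\coTrop\eta+m . \qedhere
\]
\end{proof}

\end{document}
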